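\documentclass[10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\title{Failure of the invariance of plurigenera in Berkovich geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We show that, in characteristic zero, plurigenera need not be constant in a proper flat family of Berkovich spaces with terminal singularities: the Kodaira dimension of the $n$-dimensional fibres can jump from $-\infty$ to $n-1$. For smooth families, we disprove the twisted form of the invariance, and we prove a base change theorem for pluricanonical sheaves over $p$-adic fields.

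\section{Introduction}

\subsection{Motivation}

Let $f:X\to S$ be a proper morphism of analytic spaces over a non-archimedean field $k$, and let $\mathcal F$ be an $S$-flat coherent sheaf on $X$. Daylies \cite[Theorem 2]{Day} proved that, over an affinoid base, a single finite complex of finite projective modules computes the cohomology of $\mathcal F$ after every affinoid base change. The cohomology of the fibres therefore varies upper semicontinuously. The next question is to find the sheaves for which it does not jump. The most important candidates are the powers of the relative canonical sheaf, for which one asks whether the base change map
\begin{equation}\label{bc}
 f_*\omega_{X/S}^{m}\otimes_{\OO_S}\HH(s)\longrightarrow H^0(X_s,\omega_{X_s}^{m})
\end{equation}
is bijective. Over a reduced base, this amounts to the local constancy of the plurigenus $P_m(X_s)=\dim H^0(X_s,\omega_{X_s}^m)$.

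For algebraic families in characteristic zero the answer is yes as soon as the fibres have canonical singularities. This is due to Siu \cite{Siu98,Siu02} for smooth fibres, and to Kawamata \cite{Kaw}, Nakayama \cite{Nak} and finally Takayama \cite{Tak} for singular ones. Claudon \cite{Cla} proved a twisted version: in a smooth projective family, the sections of $(\omega\otimes\Lambda)^m$ on a fibre extend if the line bundle $\Lambda$ has a semipositive singular metric whose restriction to that fibre has trivial multiplier ideal. The algebraicity assumption has since been weakened. Koll\'ar \cite{Kol} only requires one fibre to be projective, of general type and with canonical singularities. The case of smooth K\"ahler families was recently settled by Li, P\u aun, Wang and Zhou \cite{LPWZ}; see also \cite{LW,HL}.

Counterexamples are known in positive and mixed characteristic (see \cite{Bri}), and for non-K\"ahler complex manifolds \cite{Nakamura}. In Nakamura's family the Hodge number $P_1$ already jumps. This cannot happen in a smooth proper family over a $p$-adic field, since the Hodge--de Rham spectral sequence of every smooth proper $p$-adic analytic space degenerates \cite[Corollary 1.8]{Sch}. In this respect all these spaces, algebraic or not, behave like compact K\"ahler manifolds, and one may hope that the theorems above hold in Berkovich geometry of characteristic zero with no assumption besides properness. We show that the theorems of Takayama and Claudon do not.

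\subsection{Overview of our results}

We say that an analytic space has Gorenstein canonical (resp.\ terminal) singularities if it is locally isomorphic to the analytification of a variety with such singularities. Its plurigenera are then those of any resolution. Its Kodaira dimension $\kappa$ is the order of growth of $P_m$, or $-\infty$ if $P_m=0$ for all $m\geq1$. Flatness is understood in the sense of Ducros \cite{Duc}.

\subsubsection{Failure of base change}

Our main result is the following.

\begin{theointro}\label{main}
Let $k$ be a complete, non-trivially valued non-archimedean field of characteristic zero, and let $n\geq3$. There is a proper flat morphism $f:X\to S$ onto a closed disc over $k$, with geometrically connected fibres of dimension $n$, such that:
\begin{enumerate}
\item the space $X$ is quasi-smooth over $k$, and $f$ is smooth outside one Tate elliptic curve contained in $X_0$;
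\item the fibre $X_0$ has Gorenstein canonical hypersurface singularities, which are terminal if $n\geq4$;
\item we have $\kappa(X_0)=n-1$, and $\kappa(X_s)=-\infty$ for every $s\neq0$.
\end{enumerate}
Moreover $f_*\omega_{X/S}^m=0$ for all $m\geq 1$, so that no nonzero pluricanonical form on $X_0$ lies in the image of \eqref{bc}.
\end{theointro}

A space of Kodaira dimension $n$ is bimeromorphic to a projective variety, so this jump is the largest possible for a special fibre which is not. All the plurigenera of $X_0$ are computed in Proposition \ref{pluri}. For the twisted statement, no singular fibre is needed.

\begin{theointro}\label{twisted}
Over the same fields, there are a smooth proper family of threefolds $M\to S$ over a closed disc, a relative effective divisor $B$ on $M$ whose fibres are reduced with simple normal crossings, and a line bundle $\Lambda$ with $\Lambda^{6}\simeq\OO_M(5B)$, such that
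\[
 \dim H^0\bigl(M_0,(\omega_{M_0}\otimes\Lambda)^{6j}\bigr)=\Bigl\lfloor\frac{(j+2)^2}{4}\Bigr\rfloor
 \quad\text{and}\quad
 H^0\bigl(M_s,(\omega_{M_s}\otimes\Lambda)^{m}\bigr)=0
\]
for all $j,m\geq1$ and all $s\neq0$.
\end{theointro}

The pair $(M_0,\frac56B_0)$ is klt, so this is the situation in which Claudon's theorem applies to projective families.

The construction starts from a degeneration $Y$ of $\mathbb P^1\times\mathbb P^1$ to the Hirzebruch surface $\mathbb F_2$, together with a family of curves $D$ which acquires the $(-2)$-curve as a component. It is well known that the plurigenera of pairs can jump when the boundary breaks up in this way (see the discussion in \cite{dFH}). To obtain a family of varieties from these pairs, one would like to extract a root of the equation of $D$. This is impossible on $Y$, where $D$ has degree $-1$ on a curve. The point is that $\OO(D)$ does acquire a root on a suitable bundle of Tate curves over $Y$, and that passing to this bundle adds nothing to the canonical class. Non-algebraic elliptic bundles and logarithmic transformations go back to Hopf, Calabi--Eckmann and Kodaira, and their rigid analytic versions for surfaces were studied by Ueno \cite{Ueno} and Mitsui \cite{Mit}.

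\subsubsection{Base change for smooth morphisms}

We do not decide whether the untwisted plurigenera are constant in every \emph{smooth} proper family. We prove that they never jump at first order, and that they do not jump at all when the pluricanonical divisors are mild.

\begin{theointro}\label{positive}
Let $k$ be a complete discretely valued field of characteristic zero, with perfect residue field of characteristic $p>0$. Let $f:X\to S$ be a smooth proper morphism of strictly $k$-analytic spaces, with $S$ smooth, and let $s\in S$ be a rigid point. Let $\sigma\in H^0(X_s,\omega^m_{X_s})$, with $m\geq1$, be a section whose zero locus is a divisor $\Delta$.
\begin{enumerate}
\item The form $\sigma$ extends to the first infinitesimal neighbourhood of $X_s$.
\item If the pair $(X_s,(1-\frac1m)\Delta)$ is log canonical outside a finite set, then $\sigma$ lies in the image of \eqref{bc}.
\end{enumerate}
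If some positive power of $\omega_{X_s}$ is globally generated, then for each $m\geq1$ the sheaf $f_*\omega^m_{X/S}$ is locally free and commutes with base change on a neighbourhood of $s$.
\end{theointro}

This is a $p$-adic counterpart of results of Levine \cite{Lev1,Lev2} and Cao--P\u aun \cite{CP} on K\"ahler families. The proof follows Levine's use of cyclic covers, with the injectivity argument of Esnault and Viehweg \cite{EV}. The K\"ahler hypothesis is replaced by the logarithmic $p$-adic Hodge theory of \cite{DLLZ}.

\section{Failure of base change}

In this section we prove Theorems \ref{main} and \ref{twisted}. We first describe an algebraic family of surfaces $Y$, then a bundle of Tate curves $M$ over $Y$, and finally a hypersurface $X$ in a projective bundle over $M$. The field $k$ is as in Theorem \ref{main}, and we fix $q\in k$ with $0<|q|<1$.

\begin{defi}
Let $F,H$ be a basis of the character group of $\Gm^2$. Let this torus act on $(\mathbb A^2\setminus0)\times(\mathbb A^3\setminus0)$ in such a way that the coordinates $(u_0,u_1;\alpha_0,\alpha_1,w)$ have degrees
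\[
 F,\quad F,\quad H-F,\quad H-F,\quad H .
\]
The quotient $\mathbb T$ is a $\mathbb P^2$-bundle over $\mathbb P^1$, and we view $F$ and $H$ as divisor classes on it. Let $t$ be the coordinate of $\mathbb A^1$. We define $Y\subset\mathbb T\times\mathbb A^1$ by the equation
\[
 u_1\alpha_0-u_0\alpha_1=tw,
\]
and we set $N=\OO_Y(3H-F)$.
\end{defi}

The equation is a nonzero linear form on every fibre of $\mathbb T\times\mathbb A^1\to\mathbb P^1\times\mathbb A^1$, so $Y$ is smooth and projective over $\mathbb A^1$. It has degree $H$ and $K_{\mathbb T}=-3H$, whence $\omega_{Y/\mathbb A^1}=\OO_Y(-2H)$. The sheaf $\OO_Y(H)$ is generated by $w$ and the four products $u_i\alpha_j$.

When $t\neq0$ we can eliminate $w$. The fibre is then $\mathbb P^1\times\mathbb P^1$, and $F$, $H$ have bidegrees $(1,0)$, $(1,1)$. When $t=0$ we can write $\alpha_0=u_0e$ and $\alpha_1=u_1e$. Hence $Y_0$ is the surface $\mathbb F_2$, with homogeneous coordinates $(u_0,u_1;e,w)$ of degrees $F,F,H-2F,H$. Its negative section is
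\[
 C=\{e=0\}=\{\alpha_0=\alpha_1=0\}.
\]
We define integers $c(b)$ by $c(b)=0$ for $b<0$ and
\[
 \sum_{b\geq0}c(b)T^b=\frac1{(1-T)^2(1-T^2)},
\]
so that $c(b)=\lfloor(b+2)^2/4\rfloor$ for $b\geq0$.

\begin{lemma}\label{surface}
Let $m\geq1$ and $i<m$ be integers, and let $s$ be a point of $\mathbb A^1$ with values in a field. Then
\[
 \dim H^0(Y_s,\omega_{Y_s}^m\otimes N^i)=
 \begin{cases}0&\text{if }s\neq0,\\ c(5i-4m)&\text{if }s=0.\end{cases}
\]
\end{lemma}

\begin{proof}
The line bundle has class $(3i-2m)H-iF$. For $s\neq0$ its bidegree is $(2i-2m,3i-2m)$, and the first entry is negative.

On $Y_0$, a basis of sections is given by the monomials $u_0^{\mu_0}u_1^{\mu_1}w^je^l$ with $j+l=3i-2m$ and $\mu_0+\mu_1-2l=-i$. Eliminating $l$ gives $\mu_0+\mu_1+2j=5i-4m$. Conversely, if $(\mu_0,\mu_1,j)\in\mathbb N^3$ satisfies this equation, then $i>0$, and the integer $l=3i-2m-j=(\mu_0+\mu_1+i)/2$ is positive. There are $c(5i-4m)$ such triples.
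\end{proof}

\begin{lemma}\label{divisor}
There are a section $\delta\in H^0(Y,N)$, with zero scheme $D$, and a Zariski open neighbourhood $U$ of $0$ in $\mathbb A^1$ such that:
\begin{enumerate}
\item $D_0=C+D'$, where $D'$ is a smooth curve which meets $C$ transversally at a single $k$-point $\nu$;
\item over $U$, the scheme $D$ is smooth over $k$, and $D\to U$ is smooth of relative dimension one outside $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta=\alpha_0G_0+\alpha_1G_1$, where $G_0$ and $G_1$ are general quadratic forms in $w$ and the $u_i\alpha_j$. On $Y_0$ we have $\delta=e\,(u_0G_0+u_1G_1)$. The second factor defines a general member $D'$ of a linear system without base points, so $D'$ is smooth by Bertini's theorem. Let $g_j$ be the coefficient of $w^2$ in $G_j$. Then $D'\cap C$ is the reduced point $\nu$ of $C\simeq\mathbb P^1$ given by $g_0u_0+g_1u_1=0$. This proves (1).

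On the open set $w\neq0$, which contains $C$, the equation of $Y$ expresses $t$ in terms of the other coordinates. Thus $\alpha_0$ and $\alpha_1$ are part of a system of local coordinates at $\nu$, and $\delta\equiv g_0\alpha_0+g_1\alpha_1$ modulo $(\alpha_0,\alpha_1)^2$. So $D$ is a smooth surface at $\nu$. Since $D_0$ has a node there, $\nu$ is a non-degenerate, hence isolated, critical point of the function $t$ on $D$.

Let $\Sigma\subset D$ be the closed set where the relative differential of $\delta$ vanishes. We have shown that $\Sigma\setminus\{\nu\}$ is closed, and it misses $Y_0$ by (1). Its image in $\mathbb A^1$ is closed, and we take for $U$ the complement of this image.
\end{proof}

We fix $\delta$, and a closed disc $S\subset U^{\an}$ centred at $0$ with radius in $|k^\times|$. For a scheme $W$ over $\mathbb A^1$ we write $W_S$ for the part of $W^{\an}$ lying over $S$.

\begin{defi}\label{defM}
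Let $P=\Spec_Y\bigoplus_{i\in\mathbb Z}N^i$. This is a $\Gm$-torsor over $Y$, and the sections of $N^i$ are the functions $g$ on $P$ such that $g(\lambda p)=\lambda^ig(p)$ for $\lambda\in\Gm$. Given an integer $r\geq1$, we set
\[
 M=P_S/q^{r\mathbb Z},
\]
and we denote by $\pi:M\to Y_S$ the projection. We let $L$ be the sheaf on $M$ whose sections over an open set are the analytic functions $g$ on its preimage in $P_S$ which satisfy
\[
 g(q^rp)=q\,g(p).
\]
\end{defi}

Over an open subset of $Y$ on which $N$ is trivial, $M$ is the product of the base with the Tate curve $\Gm^{\an}/q^{r\mathbb Z}$. So $\pi$ is smooth and proper. If $\lambda$ is a fibre coordinate on $P$, the relative form $d\lambda/\lambda$ is globally defined and invariant; it identifies $\omega_{M/S}$ with $\pi^*\omega_{Y_S/S}$. The map $P_S\to M$ is a topological covering with group $\mathbb Z$. Hence $L$ is a line bundle, and $L^j$ is described by the equation $g(q^rp)=q^jg(p)$. In particular, $\delta$ is a section of $L^r$, and
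\[
 L^r\simeq\OO_M(\pi^*D).
\]

\begin{lemma}\label{laurent}
Let $\mathcal E$ be a line bundle on $Y$, let $s\in S$ and let $j\in\mathbb Z$. Then $H^0(M_s,\pi^*\mathcal E\otimes L^j)$ equals $H^0(Y_s,\mathcal E\otimes N^{j/r})$ if $r$ divides $j$, and is zero otherwise.
\end{lemma}

\begin{proof}
An analytic section $g$ of $\mathcal E$ on $P_s^{\an}$ has a unique Laurent expansion $\sum_i g_i$ along the fibres. Here $g_i$ is an analytic section of $\mathcal E\otimes N^i$ on $Y_s$, and it is algebraic by GAGA. The equation $g(q^rp)=q^jg(p)$ means that $(q^{ri}-q^j)g_i=0$ for all $i$, and $q$ is not a root of unity.
\end{proof}

This is enough for the twisted statement.

\begin{proof}[Proof of Theorem \ref{twisted}]
Take $r=6$, $B=\pi^*D$ and $\Lambda=L^5$. The fibres of $B$ are reduced with simple normal crossings by Lemma \ref{divisor}. By Lemma \ref{laurent}, the line bundle $(\omega_{M_s}\otimes\Lambda)^m$ has no nonzero section unless $m=6j$. In that case its space of sections is $H^0(Y_s,\omega_{Y_s}^{6j}\otimes N^{5j})$. By Lemma \ref{surface}, this space is zero for $s\neq0$ and has dimension $c(j)$ for $s=0$.
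\end{proof}

To remove the twist, we pass to a family of Fermat hypersurfaces over $M$ which degenerates along $\pi^*D$.

\begin{defi}\label{defX}
Let $n\geq3$. From now on we set $d=n-2$ and $r=5d+1$. Let $Z\subset P\times\mathbb P^d$ be the zero scheme of
\[
 \Phi=x_1^r+\dots+x_d^r-\delta\,x_0^r .
\]
It is stable under the automorphism
\[
 \gamma(p,[x_0:x_1:\dots:x_d])=(q^rp,[x_0:qx_1:\dots:qx_d]),
\]
because $\gamma^*\Phi=q^r\Phi$. We set $X=Z_S/\gamma^{\mathbb Z}$, and we let $f:X\to S$ be the projection.
\end{defi}

The space $X$ is a closed hypersurface in a $\mathbb P^d$-bundle over $M$, so $f$ is proper. The scheme $Z$ is flat over $P$, since $\Phi$ is nonzero on every fibre. The map $Z_S\to X$ is a local isomorphism, so $f$ is flat of relative dimension $3+(d-1)=n$.

The direct image of $\OO_{X_s}$ on $M_s$ is $\OO_{M_s}$ if $d\geq2$. If $d=1$, then $X\to M$ is a cyclic cover of degree $6$, and this direct image is $\bigoplus_{j=0}^5L^{-j}$. In both cases Lemma \ref{laurent} gives $H^0(X_s,\OO_{X_s})=\HH(s)$, so the fibres of $f$ are geometrically connected.

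\begin{prop}\label{sing}
The morphism $f$ satisfies (1) and (2) of Theorem \ref{main}.
\end{prop}

\begin{proof}
We can argue on the scheme $Z$, over $U$. At a point where one of $x_1,\dots,x_d$ is nonzero, the map $Z\to P$ is smooth. At any other point we have $x_0\neq0$ and $\delta=0$, and in the chart $x_0=1$ the differential of $\Phi$ at this point is $-d\delta$. By Lemma \ref{divisor}, $Z$ is therefore smooth over $k$, and the locus where it is not smooth over $U$ is
\[
 \Gamma=P_\nu\times\{[1:0:\dots:0]\}\simeq\Gm .
\]
The image of $\Gamma$ in $X$ is the Tate curve $\Gm^{\an}/q^{r\mathbb Z}$. This proves (1).

The hypersurface $Z_0$ is Gorenstein, and its singular locus has codimension $d+1\geq2$, so it is normal. Near any point of $P_\nu$ we can choose \'etale coordinates $(\lambda,\xi,\eta)$ on $P_0$, where $\lambda$ is a fibre coordinate and $\delta=\xi\eta$. The equation of $Z_0$ becomes
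\[
 \xi\eta=x_1^r+\dots+x_d^r ,
\]
and $\omega_{Z_0}$ is generated by
\[
 \frac{d\lambda\wedge d\xi\wedge dx_1\wedge\dots\wedge dx_d}{\xi}
 =\lambda\,x_1\cdots x_d\cdot
 \frac{d\lambda}{\lambda}\wedge\frac{d\xi}{\xi}\wedge\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}.
\]
Consider a prime divisor on a smooth birational model of $Z_0$, with centre in $\Gamma$. A wedge product of logarithmic differentials has at most a simple pole along this divisor, and each of $x_1,\dots,x_d$ vanishes on it. So its discrepancy is at least $d-1$. The other exceptional divisors have their centre generically in the smooth locus, and have discrepancy at least $1$. Hence $Z_0$ is canonical, and it is terminal if $d\geq2$.
\end{proof}

\begin{prop}\label{pluri}
We have $P_m(X_s)=0$ for all $m\geq1$ and all $s\neq0$, and
\begin{equation}\label{series}
 \sum_{m\geq0}P_m(X_0)\,T^m=\frac{1-T^{5r}}{(1-T^5)^d\,(1-T^r)^2\,(1-T^{2r})}.
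\end{equation}
\end{prop}

\begin{proof}
Fix $s\in S$, and assume first that $m\geq2$. Let
\[
 \Omega=\sum_{j=0}^d(-1)^jx_j\,dx_0\wedge\dots\wedge\widehat{dx_j}\wedge\dots\wedge dx_d .
\]
The map $G\mapsto\Res(G\Omega/\Phi)$ identifies $\OO_Z(r-d-1)=\OO_Z(4d)$ with $\omega_{Z/P}$. Since $4dm-r\geq0$, we have $H^1(\mathbb P^d,\OO(4dm-r))=0$. The direct image of $\OO_{Z_s}(4dm)$ on $P_s$ is therefore the part of degree $4dm$ of $\OO_{P_s}[x_0,\dots,x_d]/(\Phi)$, and the same holds after analytification. As $\Phi$ is monic in $x_1$, this sheaf is free on the monomials
\[
 x^{[a]}=x_0^{4dm-|a|}x_1^{a_1}\cdots x_d^{a_d},\qquad
 a\in I_m=\{a\in\mathbb N^d:\ a_1<r,\ |a|\leq4dm\},
\]
where $|a|=a_1+\dots+a_d$. So every $m$-canonical form on $Z_s^{\an}$ can be written in a unique way as
\[
 \sum_{a\in I_m}g_a\,x^{[a]}\Bigl(\frac{d\lambda}{\lambda}\otimes\Res\frac{\Omega}{\Phi}\Bigr)^{m},
\]
where the $g_a$ are analytic sections of the pull-back of $\omega_{Y_s}^m$ to $P_s^{\an}$.

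The automorphism $\gamma$ multiplies $x^{[a]}$ by $q^{|a|}$, and $\Omega/\Phi$ by $q^{d-r}=q^{-(4d+1)}$. The form thus descends to $X_s$ if and only if $g_a(q^rp)=q^{(4d+1)m-|a|}g_a(p)$ for all $a$. By Lemma \ref{laurent},
\[
 H^0(X_s,\omega_{X_s}^m)=\bigoplus_{\substack{a\in I_m\\ i(a)\in\mathbb Z}}
 H^0\bigl(Y_s,\omega_{Y_s}^m\otimes N^{i(a)}\bigr),
 \qquad i(a)=\frac{(4d+1)m-|a|}{5d+1}.
\]
We have $i(a)<m$, so Lemma \ref{surface} applies. For $s\neq0$, it shows that all the summands vanish.

For $s=0$, note that
\[
 5i(a)-4m=\frac{m-5|a|}{r}.
\]
Since $5$ is prime to $r$, this number is an integer exactly when $i(a)$ is. When it is non-negative, the condition $|a|\leq4dm$ is automatic. Hence $P_m(X_0)$ is the sum of the $c(b)$ over all $(a,b)\in\mathbb N^d\times\mathbb N$ with $a_1<r$ and $5|a|+rb=m$. This is the coefficient of $T^m$ on the right of \eqref{series}.

In particular $P_2(X_s)=0$ for all $s$, because $r\geq6$. The fibres are reduced, so $P_1(X_s)=0$ too, in agreement with \eqref{series}. We have already seen that $P_0(X_0)=1$.
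\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertions (1) and (2) are Proposition \ref{sing}. The right side of \eqref{series} is the Hilbert series of a hypersurface in a graded polynomial ring in $d+3$ variables, that is, of a graded ring of dimension $n$. Hence $\limsup P_m(X_0)/m^{n-1}$ is finite and positive, and (3) follows from Proposition \ref{pluri}. Finally, a local section of $f_*\omega^m_{X/S}$ with $m\geq 1$ vanishes on all the fibres other than $X_0$. It is zero because $X$ is reduced and $X_0$ is nowhere dense.
\end{proof}

\begin{rema}
For algebraic degenerations, the plurigenera of a resolution of any component of the special fibre are bounded by those of the general fibre \cite{Tak}. A log resolution of $(X,X_0)$ shows that this inequality also fails for proper analytic degenerations with simple normal crossings.
\end{rema}

\section{Base change for smooth morphisms}

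We now prove Theorem \ref{positive}, and we keep its notation. The obstruction to extending $\sigma$ by one more order lies in $H^1(X_s,\omega^m_{X_s})$. We show that it always dies in the de Rham cohomology of a cyclic cover, and that this forces it to vanish when it comes from a certain subsheaf of $\omega^m_{X_s}$. Sheaves are taken for the $G$-topology.

We use functorial resolution of singularities for analytic spaces in characteristic zero \cite{Tem1,Tem2}, and the following case of \cite[Theorem 3.2.7]{DLLZ}.

\begin{theo}[Scholze; Diao, Lan, Liu and Zhu]\label{degen}
Let $W$ be a smooth proper analytic space over a field as in Theorem \ref{positive}, and let $E$ be a reduced normal crossing divisor on $W$. Then the spectral sequence
$H^j(W,\Omega^i_W(\log E))\Rightarrow H^{i+j}(W,\Omega^\bullet_W(\log E))$
degenerates at $E_1$.
\end{theo}

Set $V=X_s$ and $K=\HH(s)$. We may assume that $V$ has pure dimension $n$ and, after a finite extension of $k$, that $K$ contains the $m$-th roots of unity. We suppose $m\geq2$ until the final proof.

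\begin{defi}
Let $\mathcal B=\bigoplus_{j=0}^{m-1}\omega_V^{-j}(*\Delta)$ be the finite \'etale $\OO_V(*\Delta)$-algebra obtained by extracting an $m$-th root of $\sigma$. Let $\theta$ be the tautological section of $\omega_V\otimes\mathcal B$, so that $\theta^m=\sigma$. We write $\mathcal K=\Omega_V^\bullet\otimes\mathcal B$ for the de Rham complex of $\mathcal B$, and we define
\[
 \iota:\omega_V^m(*\Delta)\longrightarrow\omega_V\otimes\mathcal B,\qquad
 \tau\longmapsto(\tau/\sigma)\,\theta .
\]
This induces a map $\iota_*:H^1(V,\omega_V^m)\to H^{n+1}(V,\mathcal K)$.
\end{defi}

\begin{lemma}\label{inj}
There is a coherent subsheaf $\mathcal G\subset\omega_V^m$ such that:
\begin{enumerate}
\item the composite $H^1(V,\mathcal G)\to H^1(V,\omega_V^m)\xrightarrow{\iota_*}H^{n+1}(V,\mathcal K)$ is injective;
\item $\mathcal G=\omega_V^m$ on the locus where $(V,(1-\frac1m)\Delta)$ is log canonical;
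\item for every local vector field $v$ on $V$, the Lie derivative $\mathcal L_v\sigma$ is a section of $\mathcal G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a log resolution of $(V,\Delta)$, and a $\mu_m$-equivariant resolution $W$ of its normalised cyclic cover defined by $\sigma$. We arrange that $g:W\to V$ is finite \'etale outside $\Delta$ and that $E=g^{-1}(\Delta)_{\mathrm{red}}$ has simple normal crossings. The subsheaf $g_*\omega_W(E)$ of $\omega_V\otimes\mathcal B$ is stable under $\mu_m$. Its eigensheaf for the character of $\theta$ has the form $\iota(\mathcal G)$, for a coherent subsheaf $\mathcal G$ of $\omega_V^m(*\Delta)$.

Along a component of $\Delta$ of multiplicity $a$, the form $\iota(\tau)$ is logarithmic exactly when
\[
 \operatorname{ord}(\tau)+1\geq a(1-1/m).
\]
This forces $\operatorname{ord}(\tau)\geq0$, so $\mathcal G\subset\omega_V^m$.

Suppose that the pair is log canonical on an open set, and let $\tau$ be a section of $\omega_V^m$ there. In coordinates $z_i$ adapted to the boundary of the log resolution, $\iota(\tau)$ is the product of a logarithmic form and a monomial $\prod z_i^{b_i}$ with rational exponents $b_i\geq0$. It is thus logarithmic on $W$, which proves (2).

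Locally on $V$ we have $\theta=\varphi\,g^*\eta$, where $\eta$ generates $\omega_V$ and $\varphi$ is a regular function on $W$. So the contraction $i_v\theta=\varphi\,g^*(i_v\eta)$ is regular on $W$, and so is $\iota(\mathcal L_v\sigma)=m\mathcal L_v\theta=m\,d(i_v\theta)$. This proves (3).

The higher direct images of the sheaves $\Omega^i_W$ under $g$ are coherent and supported on $\Delta$. Hence $H^*(V,\mathcal K)=H^*(W,\Omega_W^\bullet(*E))$. The inclusion $\Omega_W^\bullet(\log E)\subset\Omega^\bullet_W(*E)$ is a quasi-isomorphism, as one sees by filtering by the order of the poles. The composite in (1) can therefore be written as
\[
 H^1(V,\mathcal G)\to H^1(V,g_*\omega_W(E))\to H^1(W,\omega_W(E))\to H^{n+1}(W,\Omega_W^\bullet(\log E)).
\]
The first arrow is the inclusion of a direct summand. The second is injective by the Leray spectral sequence, and the third by Theorem \ref{degen}.
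\end{proof}

For $N\geq0$, let $A_N=\OO_{S,s}/\mathfrak m^{N+1}$, and let $V_N$ be the restriction of $X$ to $A_N$. Since $S$ is smooth, $A_N\simeq K[t_1,\dots,t_e]/(t_1,\dots,t_e)^{N+1}$. Inverting any local lift of an equation of $\Delta$ defines a sheaf $\OO_{V_N}(*\Delta)$, and $\mathcal B$ lifts uniquely to a finite \'etale algebra $\mathcal B_N$ over it. We set $\mathcal K_N=\Omega^\bullet_{V_N/A_N}\otimes\mathcal B_N$. This is a complex of sheaves of flat $A_N$-modules.

\begin{lemma}\label{crystal}
The map $H^j(V,\mathcal K_{N})\to H^j(V,\mathcal K_{N-1})$ is surjective for all $j$ and all $N\geq1$.
\end{lemma}

\begin{proof}
The deformation $V_N$ is locally trivial, hence so is $\mathcal B_N$. The absolute de Rham complex $\Omega^\bullet_{V_N/K}\otimes\mathcal B_N$ is thus locally isomorphic to $\Omega^\bullet_{A_N/K}\otimes_K\mathcal K$. Contraction with the Euler vector field shows that $\Omega^\bullet_{A_N/K}\to K$ is a quasi-isomorphism. So the reduction map from the absolute complex to $\mathcal K$ is a quasi-isomorphism. It factors through $\mathcal K_N$, which gives a $K$-linear section of $H^*(V,\mathcal K_N)\to H^*(V,\mathcal K)$.

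For every finite $A_N$-module $Q$, this section induces a map
\[
 Q\otimes_KH^*(V,\mathcal K)\longrightarrow H^*(V,Q\otimes_{A_N}\mathcal K_N)
\]
which is natural in $Q$. It is bijective for $Q=K$. By induction on the length and the long exact sequence, it is bijective for all $Q$. We conclude by applying this to the surjection $A_N\to A_{N-1}$.
\end{proof}

\begin{lemma}\label{obs}
Let $\sigma'$ be an extension of $\sigma$ to $V_{N-1}$, and set $I=\mathfrak m^N/\mathfrak m^{N+1}$. Let $o\in I\otimes_K H^1(V,\omega_V^m)$ be the obstruction to extending $\sigma'$ to $V_N$. If $o$ comes from $I\otimes_K H^1(V,\mathcal G)$, then $o=0$.
\end{lemma}

\begin{proof}
Choose local lifts $\sigma_i$ of $\sigma'$ to $V_N$, so that $o$ is the class of the cocycle $o_{ij}=\sigma_i-\sigma_j$. Since $m$ is invertible, $\theta$ has a unique local lift $\theta_i$ to $\omega_{V_N/A_N}\otimes\mathcal B_N$ with $\theta_i^m=\sigma_i$, and we have
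\[
 \theta_i-\theta_j=\tfrac1m\,\iota(o_{ij}).
\]
Modulo $I$, the $\theta_i$ glue to a relative form of top degree, which defines a class in $H^n(V,\mathcal K_{N-1})$. Its image under the connecting map of
\[
 0\to I\otimes_K\mathcal K\to\mathcal K_N\to\mathcal K_{N-1}\to0
\]
is $\pm\frac1m\iota_*(o)$. This connecting map is zero by Lemma \ref{crystal}. So $\iota_*(o)=0$, and Lemma \ref{inj}(1) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Assume first that $m\geq2$. The space $V_1$ is obtained by gluing trivial deformations along a cocycle $(v_{ij})$ of vector fields with coefficients in $\mathfrak m/\mathfrak m^2$. The constant local extensions of $\sigma$ differ by $\mathcal L_{v_{ij}}\sigma$. So (1) follows from Lemmas \ref{inj}(3) and \ref{obs}.

Under the hypothesis of (2), the sheaf $\omega_V^m/\mathcal G$ has finite support, so $H^1(V,\mathcal G)\to H^1(V,\omega_V^m)$ is surjective. By Lemma \ref{obs}, $\sigma$ extends to every $V_N$.

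For $m=1$, every section of $\omega_V$ extends to every $V_N$. Indeed, the proofs of Lemmas \ref{crystal} and \ref{obs}, with $\OO_V$ in place of $\mathcal B$, show that the obstruction dies in $H^{n+1}(V,\Omega_V^\bullet)$. By Theorem \ref{degen}, $H^1(V,\omega_V)$ injects into this group.

To pass from infinitesimal to actual extensions, let $\mathcal M(\mathcal A)$ be an affinoid neighbourhood of $s$. By \cite[Theorem 2]{Day}, there is a map $\partial:K^0\to K^1$ of finite projective $\mathcal A$-modules whose kernel, after any affinoid base change, is the module of $m$-canonical forms of the resulting family. By the Artin--Rees lemma, an element of $\ker(\partial\otimes K)$ which lifts to $\ker(\partial\otimes A_N)$ for all $N$ lifts to $\ker\partial$. This proves (2).

Finally, suppose that a positive power of $\omega_V$ is globally generated, and fix $m\geq1$. By Bertini's theorem, for some $m'\geq\max(m,2)$ there is a section of $\omega_V^{m'}$ with smooth, possibly empty, divisor. By (2) it extends to a section of $\omega_{X/S}^{m'}$ after shrinking $S$, and we may assume that the divisor of this extension is smooth over $S$. The associated cyclic cover $h:X'\to X$ of degree $m'$ is then smooth and proper over $S$, and
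\[
 h_*\omega_{X'/S}=\bigoplus_{j=1}^{m'}\omega_{X/S}^j .
\]
The case of canonical forms, applied to $X'$, shows that \eqref{bc} is surjective for our $m$. In other words, every element of $\ker(\partial\otimes K)$ lifts to $\ker\partial$. Near $s$, the map $\partial$ is therefore the direct sum of a zero map and a split injection. Its kernel is then locally free and commutes with base change.
\end{proof}

\end{document}
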